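\documentclass[a4paper,12pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\res}{\operatorname{Res}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{Quotient slopes and\\ mirror critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Stoppa's theorem that, for suitable K\"ahler classes, the Ross-Thomas slope of a boundary curve is computed by theta functions at a single critical point of the mirror Landau-Ginzburg potential, in the large complex structure limit. We construct a critical point at which the theta functions become proportional to the intersection numbers of the curve. No mirror theorem is used, and nothing needs to be known about the other critical points. The argument applies to all toric weak del Pezzo surfaces and to the del Pezzo surfaces of degrees $5$ and $4$. We also correct two constants in the original formula and two of the original examples.
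\end{abstract}

\section{Introduction}
Let $X$ be a smooth projective surface with an anticanonical cycle of rational curves $D=\sum_{i\in\Z/n}D_i$. We assume throughout that one of the following holds.
\begin{itemize}
\item $X$ is toric, $-K_X$ is nef and $D$ is the toric boundary. This includes the toric del Pezzo surfaces and the simple degenerations considered in \cite{Stoppa}.
\item $X$ is a del Pezzo surface of degree $n=5$ or $n=4$, and each $D_i$ is a $(-1)$-curve.
\end{itemize}
Fix a K\"ahler class $\omega=\sum_i w_iD_i$. For $k>0$, the mirror of $(X,D,k\omega)$ is an affine surface $Y_k$ with a holomorphic volume form $\Omega_k$, a theta function $\vartheta_i$ for each component $D_i$, and the potential $W_k=\sum_i\vartheta_i$. We write
\begin{equation*}
t=e^{-2\pi k},\qquad \vartheta_G=\sum_i g_i\vartheta_i\quad\text{for an $\R$-divisor }G=\sum_i g_iD_i,
\end{equation*}
so that $W_k=\vartheta_D$. All limits are taken as $k\to\infty$, the large complex structure limit.

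\begin{exm}\label{ToricExm}
Let $X$ be toric, with primitive ray generators $v_i$. Then
\begin{equation*}
Y_k=(\C^*)^2,\qquad \Omega_k=\frac{dz_1\wedge dz_2}{z_1z_2},\qquad \vartheta_i=\gamma_i\,t^{w_i}z^{v_i}.
\end{equation*}
For a del Pezzo surface $\gamma_i=1$ \cite{Givental}. In general $\gamma_i-1$ is a finite sum of terms $t^{\omega.\beta}$, with $\beta\neq0$ effective \cite{ChanLau}. We only use that $\gamma_i>0$ and $\gamma_i\to1$. A different choice of the $w_i$ amounts to a translation of the torus. The critical points of $W_k$ are the solutions of $\sum_i\vartheta_iv_i=0$, so the value of $\vartheta_G$ at such a point depends only on the class of $G$.
\end{exm}

The non-toric mirrors are written down in Section \ref{NonToricSec}.

The main application of Stoppa's work on $K$-stability and mirror symmetry (\cite{Stoppa}, Theorem 2.19) concerns the quotient slope $\mu_c(\cO_Z)$ of a component $Z$ of $D$. For suitable $\omega$, it expresses this slope as a limit of ratios of theta functions, evaluated at one critical point of $W_k$. The proof starts from the mirror theorem, which turns intersection numbers into sums of residues (and which is described there as partly conjectural in the non-toric case). It then uses the expansions of critical points from \cite{CCIT} to estimate the residue at every critical point, one surface at a time. We know of no other proof. This note answers the following question.

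\medskip
\emph{Can the relevant critical point be found directly from $Z$, without studying the others?}
\medskip

The slope is a ratio of two linear forms in the numbers $D_i.Z$. The mirror expression is the ratio of \emph{the same} linear forms in the numbers $\vartheta_i(p)$. So it is enough to find \emph{one critical point at which $(\vartheta_i)_i$ becomes proportional to $(D_i.Z)_i$}. When $Z^2=-1$, this point comes from a nondegenerate critical point of $x+y+x/y$, whether or not $X$ is toric. When $Z^2$ is $0$ or $1$, it is the minimum of $W_k$ on the positive real points.

Section \ref{GeneralSec} contains the statement, Theorem \ref{MainThm}, and this reduction. Sections \ref{ToricSec} and \ref{NonToricSec} produce the critical point, for explicit open cones of K\"ahler classes. Section \ref{SlopeSec} returns to the examples of \cite{Stoppa}. Two constants in the formula printed in \cite{Stoppa} have to be changed (Remark \ref{ConstantsRmk}), and two of the examples need to be amended (Sections \ref{ExamplesSec} and \ref{DegenerationSec}).

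The critical points we use are of familiar kinds. Bayer \cite{Bayer} showed that blowing up a point generically adds a one-dimensional factor to quantum cohomology. On the mirror, Gonz\'alez and Woodward \cite{GW} attach critical points to the steps of the toric minimal model program, and Hong and Kim \cite{HongKim} locate those created by toric and non-toric blowups of surfaces (see also \cite{Kim}). Finding critical points from the leading terms of a potential is a standard method, see Fukaya, Oh, Ohta and Ono \cite{FOOO}. The positive minimum is Galkin's conifold point \cite{Galkin}, whose tropical limit is studied by Judd and Rietsch \cite{JuddRietsch}. We borrow these ideas, but prove the little that we need. Our contribution is the observation that the values of the theta functions at these points already give Stoppa's theorem.

\section{General argument}\label{GeneralSec}
\subsection{Mirror quotient slope}
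Fix a component $Z$ of $D$. We call $c>0$ \emph{admissible} if $\omega-cZ$ is nef, that is, if $c$ is at most the Seshadri constant of $Z$. Set
\begin{equation*}
A=3\big(2\omega+c(D-Z)\big),\qquad B=2c\,(3\omega-cZ).
\end{equation*}
For admissible $c$ the class $B$ is K\"ahler, so $B.C>0$ for every curve $C$. By \cite{RossThomas}, Corollary 5.3, the quotient slope is
\begin{equation}\label{Slope}
\mu_c(\cO_Z)=\frac{3\big(2\omega.Z-c(K_X.Z+Z^2)\big)}{2c\,(3\omega.Z-cZ^2)}=\frac{A.Z}{B.Z}.
\end{equation}

Let $p$ be a nondegenerate critical point of $W_k$, and write $\Omega_k=\rho\,dx\wedge dy$ in local coordinates. The local residue pairing and the local counterparts of $A.Z$ and $B.Z$ are
\begin{equation*}
\res_p(f,g)=\frac{\rho^2fg}{\det\nabla^2W_k}\Big|_p,\qquad d_p=\res_p(\vartheta_Z,\vartheta_A),\qquad r_p=\res_p(\vartheta_Z,\vartheta_B).
\end{equation*}
These are the quantities of \cite{Stoppa}, Section 5, without the factors $k$ and $k^2$ caused by rescaling $(\omega,c)$. Stoppa's condition on a sequence $p_k$ of nondegenerate critical points of $W_k$ is
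\begin{equation}\label{Concentration}
\mu_c(\cO_Z)=\lim_{k\to\infty}\frac{d_{p_k}}{r_{p_k}}.
\end{equation}

\subsection{Main result}
\begin{thm}\label{MainThm}
Let $Z$ be a component of $D$.
\begin{enumerate}
\item[(i)] For any $\omega$, any admissible $c$ and any sequence $p_k$ satisfying \eqref{Concentration}, we have
\begin{equation}\label{MainFormula}
\mu_c(\cO_Z)=\frac1c\lim_{k\to\infty}\frac{\vartheta_\omega-\frac c2(\vartheta_Z-W_k)}{\vartheta_\omega-\frac c3\vartheta_Z}\Big|_{p_k}.
\end{equation}
In particular, for $\omega=-K_X$ this holds with $W_k$ in place of $\vartheta_\omega$.
\item[(ii)] Suppose $|Z^2|\leq1$. There is a nonempty open cone of K\"ahler classes, in the span of the $D_i$, for each of which one sequence $p_k$ satisfies \eqref{Concentration} for all admissible $c$. If $Z^2=-1$, then moreover $d_{p_k}\to A.Z$ and $r_{p_k}\to B.Z$.
\item[(iii)] Suppose $X$ is the simple degeneration of $\Bl_{p,q}\PP^2$ and $Z$ is its $(-2)$-curve. For every $c>0$ there are K\"ahler classes for which $c$ is admissible and some sequence $p_k$ satisfies \eqref{Concentration}.
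\end{enumerate}
\end{thm}

Part (ii) applies to every boundary component of our del Pezzo surfaces. It applies to at least one component of every toric weak del Pezzo surface, since a toric surface without $(-1)$-curves is $\PP^2$ or a Hirzebruch surface. On the surface in (iii) it applies to all components except the $(-2)$-curve. Thus every boundary component of every surface treated in \cite{Stoppa} is covered. The $D_i$ span $H^2(X,\R)$ except in degree $4$, where, as in \cite{Stoppa}, $\omega$ must lie in their span for $\vartheta_\omega$ to be defined.

\begin{rmk}\label{ConstantsRmk}
In \cite{Stoppa} the numerator and denominator of \eqref{MainFormula} are divided by $\vartheta_\omega=k^{-1}\vartheta_{k\omega}$, and the constants are printed as $3c$, $2c$ instead of $c/2$, $c/3$. This is an arithmetical slip. For example, take $X=\PP^2$, $\omega=-K_X$ and $c=1$. The three theta functions agree at each critical point, so $d_p/r_p=\mu_1(\cO_Z)=3/2$. Formula \eqref{MainFormula} gives $3/2$, whereas the printed constants give $9$.
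\end{rmk}

\begin{proof}[Proof of Theorem \ref{MainThm} (i)]
Whenever $r_p\neq0$, cancelling common factors gives
\begin{equation}\label{Cancel}
\frac{d_p}{r_p}=\frac{\vartheta_A(p)}{\vartheta_B(p)}=\frac1c\cdot\frac{6\vartheta_\omega-3c(\vartheta_Z-W_k)}{6\vartheta_\omega-2c\,\vartheta_Z}\Big|_p.
\end{equation}
This proves \eqref{MainFormula}. If $\omega=D$, then $\vartheta_\omega=W_k$.
\end{proof}

The substance of the theorem is therefore the existence of $p_k$.

\subsection{Limiting behaviour}
\begin{definition}
A sequence $p_k$ of nondegenerate critical points, defined for large $k$, \emph{represents} a component $C$ of $D$ if there are $\lambda_k\in\C^*$ such that
\begin{equation*}
\lambda_k\vartheta_i(p_k)\to D_i.C\quad\text{for all }i.
\end{equation*}
\end{definition}

By linearity, we then have $\lambda_k\vartheta_G(p_k)\to G.C$ for every $G$. Provided $\vartheta_Z(p_k)\neq0$, it follows that $r_{p_k}\neq0$ for large $k$, and \eqref{Cancel} gives
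\begin{equation}\label{RatioLimit}
\frac{d_{p_k}}{r_{p_k}}\to\frac{A.C}{B.C}.
\end{equation}
The proviso is automatic in the toric case, and it holds for large $k$ whenever $Z.C\neq0$. In particular it holds for $C=Z$ on all our surfaces. Comparing with \eqref{Slope}, we obtain the following.

\begin{prop}\label{ReductionProp}
A sequence representing $Z$ satisfies \eqref{Concentration} for all admissible $c$.
\end{prop}

Until the end of Section \ref{NonToricSec}, we number the components so that $Z=D_0$, assume $|Z^2|\le 1$, and rescale the theta functions by setting
\begin{equation*}
u_i=t^{-a}\vartheta_i,\qquad a=\frac{\omega.Z}{D.Z}.
\end{equation*}
A single computation handles all $(-1)$-curves.

\begin{prop}\label{ModelProp}
Let $Z^2=-1$. Suppose that, for large $k$, the functions $(x,y)=(u_0,u_1)$ identify an open subset of $Y_k$ with a fixed neighbourhood of $(1,-1)\in\C^2$, on which
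\begin{equation}\label{Model}
u_{-1}\to\frac xy,\qquad u_j\to0\quad(j\neq0,\pm1),\qquad \Omega_k\to\pm\frac{dx\wedge dy}{xy}
\end{equation}
uniformly. Then there is a sequence $p_k$ representing $Z$, with $d_{p_k}\to A.Z$ and $r_{p_k}\to B.Z$.
\end{prop}
\begin{proof}
The holomorphic functions $F_k=t^{-a}W_k$ converge uniformly to $F=x+y+x/y$, so their derivatives converge locally uniformly. At $(1,-1)$ we have
\begin{equation*}
\nabla F=\Big(1+\frac1y,\,1-\frac x{y^2}\Big)=0,\qquad \det\nabla^2F=-\frac1{y^4}=-1.
\end{equation*}
By the implicit function theorem, for large $k$ the function $F_k$ has a nondegenerate critical point $p_k$, with $p_k\to(1,-1)$. At these points $(u_{-1},u_0,u_1)\to(-1,1,-1)$ and the other $u_j$ tend to $0$. In other words $u_i(p_k)\to-D_i.Z$ for all $i$, so $p_k$ represents $Z$. Finally,
\begin{equation*}
\res_{p_k}(\vartheta_Z,\vartheta_i)=\frac{\rho^2u_0u_i}{\det\nabla^2F_k}\Big|_{p_k}\to D_i.Z,
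\end{equation*}
and the limits of $d_{p_k}$ and $r_{p_k}$ follow by linearity.
\end{proof}

\section{Toric case}\label{ToricSec}
Let $X$ be toric. Put $I=\{i: D_i.Z\neq0\}$ and $J=\{j:D_j.Z=0\}$. Thus $I=\{0,\pm1\}$ if $Z^2=\pm1$, and $I=\{\pm1\}$ if $Z^2=0$. Recall the relation
\begin{equation}\label{FanRelation}
v_{-1}+(Z^2)\,v_0+v_1=0.
\end{equation}
We say that a class $\omega$ is \emph{adapted to $Z$} if it can be written as
\begin{equation}\label{ToricAdapted}
\omega=aD+\sum_{j\in J}h_jD_j,\qquad a\in\R,\quad h_j>0.
\end{equation}
Intersecting with $Z$ shows that $a$ has the same meaning as before. With this choice of the $w_i$, Example \ref{ToricExm} gives
\begin{equation}\label{ToricRescaled}
u_i=\gamma_iz^{v_i}\quad(i\in I),\qquad u_j=\gamma_jt^{h_j}z^{v_j}\quad(j\in J).
\end{equation}

\subsection{Asymptotics of the critical point}
\begin{prop}\label{ToricProp}
If the K\"ahler class $\omega$ is adapted to $Z$, there is a sequence representing $Z$. If $Z^2=-1$, the hypotheses of Proposition \ref{ModelProp} hold.
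\end{prop}
\begin{proof}
Suppose $Z^2=-1$. Since $v_0,v_1$ is a lattice basis, $x=u_0$ and $y=u_1$ are coordinates on the torus, and $\Omega_k=\pm\, dx\wedge dy/(xy)$. As $v_{-1}=v_0-v_1$, $\gamma_i\to1$ and $t^{h_j}\to0$, the limits \eqref{Model} follow from \eqref{ToricRescaled}.

Suppose $Z^2\in\{0,1\}$. Then $D_i.Z=1$ for $i\in I$, and $\sum_{i\in I}v_i=0$ by \eqref{FanRelation}. Consider $t^{-a}W_k=\sum_iu_i$ on the positive real points, as a function of $\log z\in\R^2$. It tends to infinity at infinity because the fan is complete, and its Hessian $\sum_iu_i\,v_i\otimes v_i$ is positive definite. Its minimum point $p_k$ is therefore a nondegenerate critical point of $W_k$.

Comparison with $z=(1,1)$ gives $\sum_iu_i(p_k)\leq|I|+o(1)$. We also have $\sum_{i\in I}\log u_i=\sum_{i\in I}\log\gamma_i\to0$. Hence, at $p_k$,
\begin{equation*}
\sum_{i\in I}(u_i-1-\log u_i)+\sum_{j\in J}u_j\leq o(1).
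\end{equation*}
Every summand is nonnegative, so every summand tends to $0$. Thus $u_i\to1$ for $i\in I$ and $u_j\to0$ for $j\in J$, which means that $p_k$ represents $Z$.
\end{proof}

\subsection{Adapted K\"ahler classes}
On a del Pezzo surface, \eqref{ToricAdapted} is K\"ahler as soon as $a=1$ and the $h_j$ are small. In general we have the following.

\begin{prop}\label{ToricClassesProp}
The K\"ahler classes adapted to $Z$ form a nonempty open cone.
\end{prop}
\begin{proof}
By \eqref{FanRelation}, the points $v_i$, $i\in I$, are affinely independent. So, by adding a principal $\R$-divisor $\sum_i\langle m,v_i\rangle D_i$ to any invariant divisor, we can make its coefficients equal for all $i\in I$. Thus $D$ and the $D_j$, $j\in J$, span $H^2(X,\R)$, and the classes \eqref{ToricAdapted} form an open cone. Since nef classes are limits of K\"ahler classes, it remains to find a nef class in this cone.

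If $Z^2=-1$, contract $Z$ to a fixed point. Pull back an invariant ample divisor whose polygon has the corresponding vertex at the origin. The result has $a=0$ and all $h_j>0$.

If $Z^2=0$, then $Z$ is a fibre of a toric ruling with sections $D_{\pm1}$. The sum of the two invariant fibres has $a=0$ and all $h_j>0$.

If $Z^2=1$, then $v_{-1},v_0,v_1$ generate the fan of $\PP^2$, and every other generator is $v_j=lv_{-1}+l'v_1$ with $l,l'\geq1$. The pullback of the boundary of $\PP^2$ has $a=1$ and $h_j=l+l'-1>0$.
\end{proof}

Together with Propositions \ref{ReductionProp} and \ref{ModelProp}, this proves Theorem \ref{MainThm} (ii) in the toric case.

\section{Non-toric case}\label{NonToricSec}
Let $X$ be a del Pezzo surface of degree $n=5$ or $4$. We call its $(-1)$-curves \emph{lines}; they generate the cone of curves. A \emph{conic class} is the class $\beta$ of a fibre of a conic bundle $X\to\PP^1$. It satisfies $D.\beta=2$. Every such bundle has singular fibres, and each of them consists of two lines meeting once. Set
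\begin{equation*}
q_i=t^{\omega.D_i},\qquad b_i=\sum_\beta t^{\omega.\beta},
\end{equation*}
where $\beta$ runs over the conic classes with $\beta.D_{i-1}=\beta.D_{i+1}=1$. There is one such class, $D_{i-2}+D_{i+2}$, if $n=5$, and there are three if $n=4$.

The Gross-Hacking-Keel mirror $Y_k\subset\C^n$ is cut out by
\begin{align}
\vartheta_{i-1}\vartheta_{i+1}&=q_i\vartheta_i+b_i &&(n=5,\ i\in\Z/5),\label{Eq5}\\
\vartheta_{i-1}\vartheta_{i+1}&=q_i\vartheta_i+q_{i+2}\vartheta_{i+2}+b_i &&(n=4,\ i=0,1),\label{Eq4}
\end{align}
see \cite{GHK}, Example 3.7, and \cite{Arguz, Barrott}. Up to sign, the volume form is
\begin{equation}\label{VolumeForms}
\Omega_k=\frac{d\vartheta_0\wedge d\vartheta_1}{\vartheta_0\vartheta_1}\quad(n=5),\qquad \Omega_k=\frac{d\vartheta_0\wedge d\vartheta_1}{\vartheta_0\vartheta_1-q_2q_{-1}}\quad(n=4).
\end{equation}
The second form is the Poincar\'e residue for the two quadrics, and is the standard form on the torus chart of \cite{Arguz}. By \eqref{Cancel}, the normalisation of $\Omega_k$ matters only for the last sentence of Theorem \ref{MainThm} (ii).

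Here $a=\omega.Z$. We say that a K\"ahler class $\omega$ is \emph{adapted to $Z$} if
\begin{equation*}
\omega.C\geq\omega.Z\ \text{ for every line $C$, with strict inequality if }C.Z>0.
\end{equation*}
For $0<s<1$, the class $D+sZ$ has degree $1-s$ on $Z$ and degree at least $1$ on every other line. So it is K\"ahler and adapted, as are all nearby classes and their positive multiples. To finish the proof of Theorem \ref{MainThm} (ii), we check the hypotheses of Proposition \ref{ModelProp} for an adapted class.

Put $\eta=\omega-aD$. Then $\eta.C\geq0$ for every line, strictly if $C.Z>0$. Every conic class $\beta$ has a singular fibre containing a line $C$ with $C.Z>0$: take any singular fibre if $\beta.Z>0$, and the fibre containing $Z$ if $\beta.Z=0$. Hence $\eta.\beta>0$.

The rescaled functions $u_i$ satisfy \eqref{Eq5}--\eqref{VolumeForms} with $q_i$, $b_i$ replaced by
\begin{equation*}
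q_i'=t^{-a}q_i=t^{\eta.D_i},\qquad b_i'=t^{-2a}b_i=\sum_\beta t^{\eta.\beta}.
\end{equation*}
By the previous paragraph,
\begin{equation}\label{Coefficients}
q_0'=1,\qquad q_{\pm1}'\to0,\qquad 0<q_i'\leq1,\qquad b_i'\to0.
\end{equation}
We set $x=u_0$, $y=u_1$ and solve for the remaining $u_i$ near $(x,y)=(1,-1)$.

\subsection{Degree $5$ del Pezzo}
The equations with $i=0,\pm1$ read
\begin{equation*}
u_{-1}=\frac{x+b_0'}{y},\qquad u_{\pm2}=\frac{q'_{\pm1}u_{\pm1}+b'_{\pm1}}{x}.
\end{equation*}
They imply the other two. Indeed, using $b_i'=q_{i-2}'q_{i+2}'$, we find
\begin{equation*}
xy\,u_{-2}=q_{-1}'(x+b_0')+b_{-1}'y=b_2'x+q_2'(q_1'y+b_1')=x\,(b_2'+q_2'u_2).
\end{equation*}
This is the equation with $i=2$, and the case $i=-2$ is symmetric. So $x,y$ are coordinates, and \eqref{Model} follows from \eqref{VolumeForms} and \eqref{Coefficients}.

\subsection{Degree $4$ del Pezzo}
The two equations are linear in $u_{-1}$ and $u_2$:
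\begin{equation*}
y\,u_{-1}-q_2'u_2=x+b_0',\qquad -q_{-1}'u_{-1}+x\,u_2=q_1'y+b_1'.
\end{equation*}
Their determinant $\Delta=xy-q_2'q_{-1}'$ tends to $xy$. So $x,y$ are coordinates for large $k$, and
\begin{equation*}
u_{-1}=\frac{x(x+b_0')+q_2'(q_1'y+b_1')}{\Delta},\qquad u_2=\frac{y(q_1'y+b_1')+q_{-1}'(x+b_0')}{\Delta}.
\end{equation*}
Again \eqref{Model} follows from \eqref{VolumeForms} and \eqref{Coefficients}. This completes the proof of Theorem \ref{MainThm} (ii).\qed

\section{Slope stability examples}\label{SlopeSec}
We now compare with the examples in \cite{Stoppa}, Section 5, and prove Theorem \ref{MainThm} (iii).

\subsection{Del Pezzo surfaces}\label{ExamplesSec}
We write $H$ for the pullback of a line in $\PP^2$, and $E$, $F$, $E_i$ for exceptional curves.

On $\Bl_p\PP^2$ we have
\begin{equation*}
H-sE=sD+(1-3s)H=\tfrac13D+\big(\tfrac13-s\big)E.
\end{equation*}
So this class is adapted both to $E$ and to $H$ when $0<s<\frac13$, the range found in \cite{Stoppa}.

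On $\Bl_{p,q}\PP^2$, the class
\begin{equation*}
H-\big(\tfrac12-\delta\big)(E+F)=2\delta D+\big(\tfrac12-3\delta\big)\big((H-E)+(H-F)\big)
\end{equation*}
is adapted to $Z=H-E-F$ for $0<\delta<\frac16$.

In degree $4$, the class
\begin{equation*}
(1+\delta)H-\tfrac12(E_2+E_5)-\delta(E_1+E_3+E_4)=\delta D+\big(\tfrac12-\delta\big)(2H-E_2-E_5)
\end{equation*}
is adapted to $Z=E_1$ for $0<\delta<\frac12$. Indeed, $2H-E_2-E_5$ is nef, vanishes on $E_1$ and is positive on the other lines meeting $E_1$.

In degree $5$, the class $H-\frac12E_1-\delta(E_2+E_3+E_4)$ is adapted to the boundary component $E_2$ for $0<\delta<\frac14$. Our critical point has $(\vartheta_L,\vartheta_{E_2})\sim t^\delta(-1,1)$, where $L=H-E_1-E_2$ is an adjacent component. This is the point singled out in \cite{Stoppa}, Section 5.4, but there it is paired with $Z=L$. By \eqref{RatioLimit}, that choice satisfies \eqref{Concentration} only if $c=3\delta-\frac12$, which is negative for small $\delta$. The example should be read with $Z=E_2$.

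\subsection{Simple del Pezzo degeneration}\label{DegenerationSec}
Let $X$ be the blowup of $\Bl_p\PP^2$ at a torus fixed point of the exceptional curve. Its fan has generators
\begin{equation*}
v_1=(1,0),\quad v_2=(-1,-1),\quad v_3=(-2,-1),\quad v_4=(-1,0),\quad v_5=(0,1),
\end{equation*}
and the self-intersections of $D_1,\dots,D_5$ are $1,-1,-1,-2,0$. Let $Z=D_4$ and $e=\omega.Z$, so that $A.Z=6(e+c)$ and $B.Z=2c(3e+2c)$. For $\theta\in\C^5$ and $G=\sum_ig_iD_i$, write $\theta_G=\sum_ig_i\theta_i$. Expanding gives
\begin{equation}\label{MinusTwo}
(B.Z)\,\theta_A-(A.Z)\,\theta_B=6c^2\big((3e+2c)\,\theta_D-2\theta_\omega-e\,\theta_Z\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{MainThm} (iii)]
We use the classes $\omega=D_1-rD_3-\frac12D_4$ of \cite{Stoppa}, with $\frac45<r<1$. Their degrees on $D_1,\dots,D_5$ are $1$, $1-r$, $r-\frac12$, $1-r$, $\frac12$, so they are K\"ahler. They are adapted to $D_5$, because for small $\varepsilon>0$ we have the equality of classes
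\begin{equation*}
\omega=\tfrac14D+\big(\tfrac14-\varepsilon\big)D_2+(1-r-\varepsilon)D_3+\varepsilon D_5.
\end{equation*}
By Proposition \ref{ToricProp}, some sequence $p_k$ represents $D_5$. By \eqref{RatioLimit}, it satisfies \eqref{Concentration} for $Z=D_4$ exactly when \eqref{MinusTwo} vanishes at $\theta_i=D_i.D_5$. Here $\theta_D=2$, $\theta_\omega=\frac12$, $\theta_Z=1$ and $e=1-r$, so the condition is $c=(5r-4)/4$. This value is admissible, since $0<c<\frac14<\min(\omega.D_3,\omega.D_5)$. Rescaling $\omega$ and $c$ by a common factor preserves all these conditions and gives any prescribed $c>0$.
\end{proof}

The proof of Theorem \ref{MainThm} is now complete. We end by showing that the uniformity in $c$ of part (ii) is impossible for this curve.

\begin{prop}\label{SharpProp}
For $Z=D_4$ and any K\"ahler class, no sequence $p_k$ satisfies \eqref{Concentration} for two different admissible values of $c$.
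\end{prop}
\begin{proof}
Suppose that $p_k$ does. After passing to a subsequence, $[\vartheta_1:\dots:\vartheta_5](p_k)$ converges to a point $[\theta]\in\PP^4$. By \eqref{Cancel}, the expression \eqref{MinusTwo} vanishes for two values of $c$, so $\sum_i\theta_i=0$. The critical point equation gives $\sum_i\theta_iv_i=0$. Since $\vartheta_3\vartheta_5/\vartheta_4^2\sim t^e\to0$, we also have $\theta_3\theta_5=0$. These equations leave only
\begin{equation*}
[\theta]=[1:-2:2:-1:0]\qquad\text{or}\qquad[\theta]=[1:-2:0:3:-2].
\end{equation*}
In the first case $\vartheta_2^2\vartheta_4/(\vartheta_1\vartheta_3^2)\to-1$, and in the second $\vartheta_2^2\vartheta_5^2/(\vartheta_1\vartheta_4^3)\to16/27$. But both monomials are constant on the torus and asymptotic to a power of $t$. So each of them tends to $0$, $1$ or $\infty$, a contradiction.
\end{proof}

\begin{rmk}
In \cite{Stoppa}, Section 5.3, one critical point is said to compute the slope of $D_4$ for $r$ near $1$, with $c$ left free. Proposition \ref{SharpProp} rules this out. The potential used there has $\vartheta_3\vartheta_5/\vartheta_4^2=e^{2\pi kr}$, whereas the mirror of $k\omega$ requires $e^{-2\pi k(1-r)}$ to leading order.
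\end{rmk}

\end{document}
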